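\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Uniform Approximation on Degenerate\\ Analytic Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a continuous function on an arbitrary compact analytic polyhedron $K$ in $\C^2$ is a uniform limit of functions holomorphic near $K$ if and only if it is holomorphic on the interior of $K$ and on every analytic curve in $K$. When $K$ is the closure of its interior, these functions have finite codimension in $A(K)$. The codimension can be positive, even for a Weil polyhedron defined by three polynomials. This answers in the negative the question whether Mergelyan's theorem, known for nondegenerate Weil polyhedra, holds for all of them.
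\end{abstract}

\section{Introduction}\label{intro}

For a compact set $K\subset\C^n$, let $A(K)$ be the algebra of continuous functions on $K$ that are holomorphic on its interior, and let $H(K)$ be the closure in $C(K)$ of the functions holomorphic in a neighborhood of $K$. By an \emph{analytic polyhedron} we mean a compact set of the form
\[ K=\{z\in D: |F_j(z)|\le 1,\ j=1,\ldots,N\}, \]
where $D\subset\C^n$ is a pseudoconvex domain and the $F_j$ are nonconstant holomorphic functions on $D$. Its interior $\Omega$ is the set where all the inequalities are strict, and its \emph{faces} are the sets $\sigma_j=K\cap\{|F_j|=1\}$. The maximal ideal space of $H(K)$ is $K$. By the Oka--Weil theorem, the functions holomorphic on $D$ are dense in $H(K)$, and so are the polynomials if $D=\C^n$. We call $K$ a \emph{Weil polyhedron} if $\Omega$ is connected, $K=\ov\Omega$, and for $k\le n$ any $k$ faces meet in a set of real dimension at most $2n-k$.

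The Mergelyan problem asks when $H(K)=A(K)$; see \cite{FFW} for a survey. In several variables some geometric hypothesis is needed: Senichkin \cite{Se} constructed a polynomially convex set in $\C^2$, equal to the closure of its connected interior, for which equality fails. For Weil polyhedra, Petrosyan \cite{P1} proved equality in 1970 under a complex nondegeneracy condition. Uniform estimates for $\dbar$ on polyhedra in general position were developed by Henkin \cite{He} and by Sergeev and Henkin \cite{SH}. The most general approximation theorem known to us is the following.

\begin{theorem}[Petrosyan \cite{P2}]\label{petrosyan}
If $K$ is a Weil polyhedron whose faces are in general position in the real sense, then $H(K)=A(K)$.
\end{theorem}

This leaves open whether general position is needed and, if it is, what $H(K)$ is for a degenerate polyhedron. We answer the first question in every dimension $n\ge2$, and the second for all analytic polyhedra in $\C^2$. The answers involve the analytic curves that lie in the boundary.

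\begin{definition}
A \emph{curve in $K$} is an analytic subset $X$, of pure dimension one, of some open set in $\C^2$, such that $X\subset K$. A function is \emph{holomorphic on $X$} if near each point of $X$, singular or not, it agrees on $X$ with a holomorphic function of two variables.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be an analytic polyhedron in $\C^2$. A function $f\in A(K)$ belongs to $H(K)$ if and only if it is holomorphic on every curve in $K$.
\end{theorem}

The faces may be singular, mutually tangent, or partly coincident, and $K$ need not be the closure of its interior. When it is, the condition on curves is almost automatic.

\begin{theorem}\label{codim}
Let $K$ be an analytic polyhedron in $\C^2$ with $K=\ov\Omega$. Then $H(K)$ has finite codimension in $A(K)$. If no curve in $K$ has a singular point lying on two or more faces, then $H(K)=A(K)$.
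\end{theorem}

By the maximum principle, $F_j$ is constant on the germ of a curve in $K$ at any point of $\sigma_j$. Hence the last hypothesis holds if $dF_j\neq0$ on $\sigma_j$ for each $j$, however the faces meet. It also holds for the special polyhedra, those with $N=2$ for which $(F_1,F_2)$ has discrete fibers. The hypothesis cannot be dropped, and in three variables smoothness of the faces no longer suffices.

\begin{theorem}\label{example}
There is a Weil polyhedron $K\subset\C^2$, defined by three polynomials, with $H(K)\ne A(K)$. There is also such a Weil polyhedron in $\C^3$, defined by five polynomials $F_j$ with $dF_j\ne0$ on $\sigma_j$.
\end{theorem}

Products with closed discs give examples in all higher dimensions.

We prove Theorem~\ref{main} by duality. Write $H(K)^\perp$ for the space of measures on $K$ that annihilate $H(K)$. A \emph{peak set} is a set on which some function in $H(K)$ equals $1$ while having modulus less than $1$ on the rest of $K$. A \emph{level set} is a set $K\cap\{F_j=a\}$ with $|a|=1$. The next theorem reduces the problem to level sets, which lie in curves.

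\begin{theorem}\label{support}
Let $K$ be an analytic polyhedron in $\C^2$. There is a closed set $Z\subset K$ with the following properties.
\begin{enumerate}
\item[(i)] $\int_{K\setminus Z}f\,d\mu=0$ for all $f\in A(K)$ and $\mu\in H(K)^\perp$.
\item[(ii)] If a neighborhood in $K$ is assigned to each level set, then $Z$ is a countable union of peak sets, each contained in one of these neighborhoods.
\end{enumerate}
\end{theorem}

Section~\ref{prelims} contains an outline of the argument and the preliminary lemmas. Theorems~\ref{main} and~\ref{support} are proved in Section~\ref{proof}, and Theorems~\ref{codim} and~\ref{example} in Section~\ref{fat}.

We end this introduction with a comment on the algebra $A_D(K)$ of Falc\'o, Gauthier, Manolaki and Nestoridis \cite{FGMN}. It consists of the continuous functions that are holomorphic along every analytic disc in $K$, and they proved Mergelyan theorems for it on products of planar sets and on certain graphs. Theorem~\ref{main} says that for a polyhedron in $\C^2$, the only further conditions needed for approximation occur at singular points of curves. The first example in Theorem~\ref{example} shows that these conditions can be nontrivial. We do not obtain a description of $H(K)$ for polyhedra in dimension three or more.

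\section{Preliminaries}\label{prelims}

We will need the following consequence of a theorem of Izzo.

\begin{theorem}[\cite{Iz}, Theorem~1.3]\label{izzo}
Let $A$ be a uniform algebra with maximal ideal space $X$, and let $\Sigma$ be an open subset of $X$ that is an $m$-dimensional manifold. Assume that the members of $A$ which are $C^1$ on $\Sigma$ separate the points of $X$, and that at each point of $\Sigma$ some $m$ of them have differentials with nonzero wedge product. Then $A$ contains every continuous function on $X$ that vanishes off $\Sigma$.
\end{theorem}

Here is the plan for Theorem~\ref{support}. The usual method, due to Henkin, Kerzman and Lieb for strictly pseudoconvex domains (see \cite{FFW}), is to shift a function inward and then correct the error by solving a $\dbar$-equation with uniform estimates. On a degenerate polyhedron no such estimate is at hand, and at some points there is no inward direction.

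We avoid the first difficulty by observing that the error made by a shift of size $\delta$ is concentrated within distance about $\delta$ of the boundary. For such errors a weighted integral formula gives a uniform bound, with no assumption on how the faces meet. For the second, we stratify the set of points with no inward direction. The totally real surfaces that are open in $K$ are cleared from the support of an annihilating measure by Theorem~\ref{izzo}, as Anderson and Izzo \cite{AI} do for the strata of a real-analytic variety. The other strata lie over finitely many arcs in a torus, and on these we construct peak functions explicitly.

From now on $K\subset\C^2$, except in the last paragraphs of the paper. Fix an open set $V$ with $K\subset V\Subset D$. For small $\delta>0$ put
\[ K_\delta=\{z\in V:|F_j(z)|^2<1+\delta\text{ for all }j\}, \]
so that $K\subset K_\delta\Subset V$. Define
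\[ d_j=\max(1-|F_j|^2,0),\qquad \ell_j=\ov{F_j}\,dF_j , \]
and regard $\ell_j(z)$ as a complex linear form on $\C^2$. Constants $C$ and $c$ are positive and independent of $\delta$.

The first lemma is a case of the weighted formulas of Berndtsson and Andersson \cite{BA}. We include the short derivation, in the formalism of \cite{An}.

\begin{lemma}\label{kernel}
If $\varphi$ is $C^1$ near $\ov{K_\delta}$, there is a holomorphic function $\Phi$ on $K_\delta$ such that for $z\in K$,
\[ |\varphi(z)-\Phi(z)|\le C\int_{K_\delta}|\dbar\varphi(\zeta)|
\Bigl(\frac1{|\zeta-z|^3}+\sum_{i=1}^N\frac1{e_i(\zeta,z)^2\,|\zeta-z|}\Bigr)dV(\zeta), \]
where $e_i(\zeta,z)=\delta+d_i(\zeta)+|F_i(\zeta)-F_i(z)|$.
\end{lemma}

\begin{proof}
Fix $z\in K_\delta$ and consider forms in $\zeta$. Let $\iota$ be contraction with $\sum(\zeta_k-z_k)\partial/\partial\zeta_k$. It anticommutes with $\dbar$. Put $G_j=F_j/\sqrt{1+\delta}$. By Hefer's theorem there are $(1,0)$-forms $\eta_j$, holomorphic in $(\zeta,z)\in D\times D$ and bounded on $V\times V$ independently of $\delta$, with $\iota\eta_j=G_j(\zeta)-G_j(z)$. Writing $a=G_j(\zeta)$ and $b=G_j(z)$, set
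\[ \gamma^j=\Bigl(\frac{1-|a|^2}{1-\bar ab}\Bigr)^3
+\frac{3(1-|a|^2)^2}{(1-\bar ab)^4}\,d\ov{G_j}\wedge\eta_j \]
where $|a|<1$, and $\gamma^j=0$ elsewhere. This form is $C^1$. Since
\[ \frac{\partial}{\partial\bar a}\,\frac{1-|a|^2}{1-\bar ab}=\frac{b-a}{(1-\bar ab)^2}, \]
it satisfies $(\iota-\dbar)\gamma^j=0$. Write $\gamma^1\wedge\cdots\wedge\gamma^N=\gamma_0+\gamma_1+\gamma_2$ on $V$, with $\gamma_k$ of bidegree $(k,k)$. These forms are supported in $\ov{K_\delta}$ and depend holomorphically on $z\in K_\delta$. Moreover $\gamma_0=1$ at $\zeta=z$, $\iota\gamma_1=\dbar\gamma_0$, and $\iota\gamma_2=\dbar\gamma_1$.

Let $\kappa=|\zeta-z|^{-2}\sum\ov{(\zeta_k-z_k)}\,d\zeta_k$ and $\Psi=\gamma_0\,\kappa\wedge\dbar\kappa+\gamma_1\wedge\kappa$. Off $z$ we have $\iota\kappa=1$, so $\iota\Psi=\dbar(\gamma_0\kappa)+\gamma_1$ and $\iota\dbar\Psi=-\iota\gamma_2$. As $\iota$ is injective on $(2,2)$-forms there, $\dbar\Psi=-\gamma_2$. The leading singularity of $\Psi$ at $z$ is a multiple of the Bochner--Martinelli kernel, so Stokes' theorem gives
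\[ \varphi(z)=c_1\int\varphi\,\gamma_2+c_2\int\dbar\varphi\wedge\Psi \]
with absolute constants $c_1,c_2\in\C$. Take $\Phi$ to be the first term. For $a,b$ in the unit disc,
\[ |1-\bar ab|\ge\max(|a-b|,\,1-|a|,\,1-|b|). \]
Hence $|\gamma_0|\le C$, and $|\gamma_1|\le C\sum e_i^{-2}$ when $z\in K$. The estimate follows.
\end{proof}

We measure the availability of an inward direction by the function
\begin{equation}\label{beta}
\beta(z)=\max_{|v|\le1}\ \min_j\ \bigl(d_j(z)-\re\ell_j(z)v\bigr).
\end{equation}
It is nonnegative and locally Lipschitz on $D$, and $\beta\le d_j+|\ell_j|$ for every $j$.

Cover $\ov V\cap\{\beta>0\}$ by a Whitney family of balls $Q_k=B(z_k,c_0\beta_k)$, where $z_k\in\ov V$, $\beta_k=\beta(z_k)$, and $c_0$ is a small constant. The balls have bounded overlap, and there is a subordinate smooth partition of unity $\{\psi_k\}$ with $|\nabla\psi_k|\le C/\beta_k$ (see \cite[\S1.4]{Ho}). Comparing volumes gives $\sum\beta_k^4<\infty$. By the choice of $c_0$, we may assume that the oscillations of $\beta$, $d_j$, $\ell_j$ and $dF_j$ on $Q_k$ are at most a prescribed small multiple of $\beta_k$.

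\begin{lemma}\label{integral}
For all $i,j$, all $z\in K$, and all small $\delta$,
\[ \int_{K_\delta}\beta^7\Bigl(\frac{\delta}{\delta+d_j}\Bigr)^{1/2}
\frac{dV(\zeta)}{e_i(\zeta,z)^2\,|\zeta-z|}\le C . \]
\end{lemma}

\begin{proof}
It is enough to show that the integral over $Q_k\cap K_\delta$, with the factor $\beta^7$ omitted, is at most $C\beta_k^{-5/2}$. If $d_i(z_k)\ge\beta_k/2$, then $e_i\ge\beta_k/4$ on $Q_k$ and this is clear. So assume that $|\ell_i(z_k)|\ge\beta_k/2$.

Choose unitary coordinates $(s,w)$ such that each of $\ell_i(z_k)$ and $\ell_j(z_k)$ attains at least half its norm on $\partial/\partial w$. Fix $s$, and let $\Delta$ be the corresponding disc in $Q_k$. Since $\partial F_i/\partial w$ is nearly constant on $\Delta$,
\[ |F_i(s,w)-F_i(s,w')|\ge c\beta_k|w-w'|\qquad(w,w'\in\ov\Delta). \]
If $w_0$ minimizes $|F_i(s,\cdot)-F_i(z)|$ on $\ov\Delta$, it follows that
\begin{equation}\label{ei}
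e_i\ge\delta+c\beta_k|w-w_0|\quad\text{on }\Delta .
\end{equation}

Next we claim that for every $r>0$,
\begin{equation}\label{layer}
\int_{\Delta\cap K_\delta\cap\{|w-w_0|<r\}}(\delta+d_j)^{-1/2}\,dA(w)\le C\beta_k^{-1/2}r^{3/2}.
\end{equation}
This is immediate if $d_j(z_k)\ge\beta_k/2$. Otherwise $|\ell_j(z_k)|\ge\beta_k/2$, and $u=1-|F_j|^2$ has derivative at least $c\beta_k$ throughout $\Delta$ in some fixed real direction. On $K_\delta$ we have $\delta+d_j\ge|u|$, so integrating first in that direction gives (\ref{layer}).

Divide $\Delta$ into the part where $|w-w_0|<\delta$ and the annuli where $2^{\nu-1}\delta\le|w-w_0|<2^\nu\delta$. By (\ref{ei}) and (\ref{layer}),
\[ \int_{\Delta\cap K_\delta}\Bigl(\frac\delta{\delta+d_j}\Bigr)^{1/2}\frac{dA(w)}{e_i^2}
\le C\beta_k^{-5/2}\sum_{\nu\ge0}2^{-\nu/2}. \]
Finally, $|\zeta-z|\ge|s-s(z)|$, and $|s-s(z)|^{-1}$ has bounded integral in $s$.
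\end{proof}

\begin{lemma}\label{flat}
If $g\in A(K)$ and $|g|\le C\beta^{20}$ on $K$, then $g\in H(K)$.
\end{lemma}

\begin{proof}
Let $v_k$ attain the maximum in (\ref{beta}) at $z_k$, and put $W=\sum2\psi_kv_k/\beta_k$. On $Q_k$ we have $d_j-\re\ell_jv_k\ge\beta_k/2$. Therefore, on $\ov V\cap\{\beta>0\}$,
\[ |W|\le4/\beta,\qquad|\nabla W|\le C/\beta^2,\qquad\re\ell_jW\le-1+4d_j/\beta . \]
For $\zeta\in\ov{K_\delta}$ with $\beta(\zeta)\ge\delta^{1/3}$, let $T(\zeta)=\zeta+\delta W(\zeta)$. In what follows, $\beta$ and $d_j$ are evaluated at $\zeta$. Since $1-|F_j(\zeta)|^2\ge d_j-\delta$, Taylor's formula gives, for small $\delta$,
\[ 1-|F_j(T(\zeta))|^2\ge d_j+\delta-8\delta d_j/\beta-C\delta^2/\beta^2\ge(d_j+\delta)/2 . \]

Put $d=\delta+\min_jd_j$. The ball with center $T(\zeta)$ and radius $c\min(d,\beta)$ lies in $\Omega$, and it lies within distance $C\beta$ of $\zeta$. If $\omega$ is the modulus of continuity of $g$, the oscillation of $g$ on this ball is therefore at most
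\[ C\min(\omega(d),\beta^{20})\le C\omega(d)^{1/2}\beta^{10}. \]
By the Cauchy estimates, $|\nabla g(T(\zeta))|\le C\omega(d)^{1/2}\beta^9/d$. Since $g$ is holomorphic near $T(\zeta)$,
\[ |\dbar(g\circ T)|\le C\,|\nabla g(T(\zeta))|\,\delta\,|\nabla W|\le C\omega(d)^{1/2}\beta^7\delta/d . \]

Choose a smooth function $0\le\chi\le1$, supported in $\{\beta>\delta^{1/3}\}$ and equal to $1$ where $\beta\ge3\delta^{1/3}$, with $|\nabla\chi|\le C\delta^{-1/3}$ near $\ov V$. The function $\varphi_\delta=\chi\cdot(g\circ T)$, extended by zero, is smooth near $\ov{K_\delta}$, and $\varphi_\delta\to g$ uniformly on $K$ as $\delta\to0$. Also $|(g\circ T)\dbar\chi|\le C\beta^7\delta$. Thus
\[ |\dbar\varphi_\delta|\le C\varepsilon(\delta)\,\beta^7\sum_j\Bigl(\frac\delta{\delta+d_j}\Bigr)^{1/2},
\quad\text{where}\quad
\varepsilon(\delta)=\delta^{1/2}+\sup_{\delta\le t\le2}\Bigl(\frac{\omega(t)\delta}t\Bigr)^{1/2}. \]
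Lemmas~\ref{kernel} and~\ref{integral} provide a holomorphic function on $K_\delta$ that is within $C\varepsilon(\delta)$ of $\varphi_\delta$ on $K$. As $\varepsilon(\delta)\to0$, the lemma is proved.
\end{proof}

The next lemma handles the level sets. It rests on Bishop's theorem \cite{Bi}: if $E$ is a compact subset of an open Riemann surface $R$, and no component of $R\setminus E$ is relatively compact, then the holomorphic functions on $R$ are dense in $A(E)$.

\begin{lemma}\label{curves}
Suppose that $f\in C(K)$ is holomorphic on every curve in $K$, and let $Y$ be a level set. Then $f|_Y$ is a uniform limit of restrictions of functions in $H(K)$.
\end{lemma}

\begin{proof}
Write $Y=K\cap X$, where $X=\{F_j=a\}$ has its reduced structure. Let $\nu:R\to X$ be the normalization, and put $E=\nu^{-1}(Y)$. This compact set is defined in $R$ by the inequalities $|F_l\circ\nu|\le1$, so Bishop's theorem applies to it on each component of $R$. Note that $\tilde f=f\circ\nu$ belongs to $A(E)$.

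Let $\mathcal O$ be the space of germs of holomorphic functions along $E$. Let $\mathcal O_0$ consist of the germs $G\circ\nu$ with $G$ holomorphic near $Y$ in $\C^2$. By the Oka--Weil theorem, it suffices to show that a measure $\lambda$ on $E$ annihilating $\mathcal O_0$ also annihilates $\tilde f$.

Let $S$ be the finite set of points of $E$ lying over singular points of $X$. A member of $\mathcal O$ that vanishes to sufficiently high order on $S$ descends to a holomorphic function on $X$ near $Y$. Since $Y$ has a basis of Stein neighborhoods, such a member lies in $\mathcal O_0$. Thus, on $\mathcal O$, the measure $\lambda$ agrees with a finite linear combination $\Lambda$ of values and derivatives at points of $S$.

We claim that $\Lambda$ involves no derivative of positive order at a point $p\in S\cap\partial E$. Suppose that the highest order occurring at $p$ is $r\ge1$. Choose $t$ holomorphic on $R$ with a simple zero at $p$ and no other zeros. Some $F_l\circ\nu$ is nonconstant near $p$ and has modulus one at $p$. Hence $t(E)$ misses a small sector with vertex $0$, which we may take to be centered on the negative real axis. Choose $\phi\in\mathcal O$ vanishing to order exactly $r$ at $p$ and to high order on the rest of $S$. As $\varepsilon\to0^+$, the functions $\phi_\varepsilon=\varepsilon\phi/(\varepsilon+t)\in\mathcal O$ tend to zero uniformly on $E$. But $\lambda(\phi_\varepsilon)=\Lambda(\phi)\ne0$. This contradiction proves the claim.

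It follows that $\Lambda$ is continuous on $A(E)$, so $\lambda(\tilde f)=\Lambda(\tilde f)$ by Bishop's theorem. For $x\in\nu(S)$, the branches of $X$ at $x$ that correspond to interior points of $E$, if there are any, form a curve in $K$. So there is a holomorphic germ $G_x$ that agrees with $f$ at $x$ and on these branches. Choose a polynomial $G$ agreeing to high order with $G_x$ at each such $x$. Then $\Lambda(\tilde f)=\Lambda(G\circ\nu)=0$.
\end{proof}

Finally, we list the facts about relatively compact subanalytic sets that we use; see \cite{BM} and \cite{DM}. Such a set has a finite partition into subanalytic real-analytic submanifolds, on each of which a given real-analytic map has constant rank. A subanalytic map has a subanalytic section over its image. If a nonempty set has dimension $k$, then its closure adds a set of dimension less than $k$. A set of dimension at most one is a finite union of sets $\gamma((0,1))$, where $\gamma$ is real-analytic on $[0,1]$ and may be constant. A nonnegative continuous subanalytic function on a compact subanalytic set is bounded below by a constant times a power of the distance to its zero set (\L ojasiewicz's inequality).

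\section{Proof of Theorems \ref{main} and \ref{support}}\label{proof}

We begin by deducing Theorem~\ref{main} from Theorem~\ref{support}. The condition in Theorem~\ref{main} is necessary, because uniform limits of holomorphic functions on a reduced analytic set are holomorphic.

Conversely, let $f\in A(K)$ be holomorphic on every curve in $K$, let $\mu\in H(K)^\perp$, and let $\varepsilon>0$. By Lemma~\ref{curves}, each level set has a neighborhood on which $f$ is within $\varepsilon$ of some member of $H(K)$. Write $Z=\bigcup Z_k$ as in part (ii) of Theorem~\ref{support}, using these neighborhoods. Multiplying by powers of a peak function shows that the restriction of an annihilating measure to a peak set, and hence to its complement, is again annihilating. So the restriction of $\mu$ to $Z_k'=Z_k\setminus\bigcup_{l<k}Z_l$ lies in $H(K)^\perp$, and
\[ \Bigl|\int_{Z_k'}f\,d\mu\Bigr|\le\varepsilon|\mu|(Z_k'). \]
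Summing over $k$ and letting $\varepsilon\to0$ gives $\int_Zf\,d\mu=0$. By part (i), $\int_Kf\,d\mu=0$. The Hahn--Banach theorem now shows that $f\in H(K)$.

The proof of Theorem~\ref{support} starts with a stratification of the set
\[ B=K\cap\{\beta=0\}. \]
For a nonempty $I\subset\{1,\ldots,N\}$, write $F_I=(F_j)_{j\in I}$. Let $B_I$ be the set of $z\in\bigcap_{j\in I}\sigma_j$ at which
\begin{equation}\label{relation}
\sum_{j\in I}c_j\ell_j(z)=0\quad\text{for some }c_j>0\text{ with }\sum_{j\in I}c_j=1 .
\end{equation}
A point $z\in K$ has $\beta(z)>0$ exactly when some vector $v$ satisfies $\re\ell_j(z)v<0$ for all $j$ with $z\in\sigma_j$. By the separation theorem for convex sets, $B=\bigcup_IB_I$.

Partition each $B_I$ into finitely many subanalytic real-analytic submanifolds on which $F_I$ has constant real rank. We call these the \emph{strata}. Let $\Sigma$ be the union of the strata on which the rank is at least two.

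\begin{lemma}\label{sigma}
The set $\Sigma$ is open in $K$ and is a totally real surface. Consequently $|\mu|(\Sigma)=0$ for every $\mu\in H(K)^\perp$.
\end{lemma}

\begin{proof}
Let $S\subset B_I$ be a stratum of rank at least two, and let $z\in S$. For $j\in I$, the form $\re\ell_j=d\log|F_j|$ vanishes on $T_zS$, while $\im\ell_j=d\arg F_j$. By the rank assumption, two of the forms $\im\ell_j$, say those with $j=1,2$, are independent on $T_zS$. Then $\ell_1$ and $\ell_2$ are independent over $\C$. Hence $\{\re\ell_1=\re\ell_2=0\}$ is a totally real plane, and it must equal $T_zS$.

If $v\notin T_zS$, the numbers $\re\ell_j(z)v$, $j\in I$, are not all zero. By (\ref{relation}), one of them is positive. Since the functions $\log|F_j|$, $j\in I$, vanish on $S$, it follows that at every point near $z$ and off $S$ one of them is positive. So $K$ coincides with $S$ near $z$.

The last assertion follows from Theorem~\ref{izzo}, because $dz_1\wedge dz_2\neq0$ on $\Sigma$.
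\end{proof}

Now let $S\subset B_I$ be a stratum of rank at most one, so that $\dim F_I(S)\le1$. For each point of $F_I(S)$ choose, subanalytically, a preimage $y\in S$ and coefficients $c=(c_j)$ satisfying (\ref{relation}) at $y$. The chosen pairs form a set of dimension at most one. We thus obtain finitely many real-analytic maps $t\mapsto(y(t),c(t))$ on $[0,1]$, with $c_j(t)>0$ for $0<t<1$, such that the images of $(0,1)$ under the maps $x(t)=F_I(y(t))$ cover $F_I(S)$. For each of them, $|x_j(t)|=1$ and
\begin{equation}\label{tangent}
\sum_{j\in I}c_j(t)\,\ov{x_j(t)}\,x_j'(t)=\sum_{j\in I}c_j(t)\,\ell_j(y(t))\,y'(t)=0 .
\end{equation}
We call the triples $(I,x,c)$ arising from all such strata the \emph{arcs}.

Let $P$ be the closed unit polydisc in $\C^N$, and let $F=(F_1,\ldots,F_N):K\to P$. For an arc and a compact interval $J\subset[0,1]$ of positive length, put
\[ E_J=\{\xi\in P:\xi_I\in x(J)\}. \]
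Let $E$ be the union, over all arcs, of $E_{[0,1]}$ and the sets
\begin{equation}\label{ends}
\{\xi\in P:\xi_j=a\},\qquad j\in I,\quad a\in\{x_j(0),x_j(1)\}.
\end{equation}
Define $Z=K\cap F^{-1}(E)$. By construction, $B\setminus\Sigma\subset Z$.

The next lemma adapts the integral construction of peak functions used by Nagel \cite{Na}. For interpolation manifolds in the torus, compare Saerens and Stout \cite{SS}.

\begin{lemma}\label{peak}
For every arc and every compact interval $J\subset(0,1)$ of positive length, $K\cap F^{-1}(E_J)$ is a peak set. Moreover, there are functions $q_\varepsilon\in H(K)$, $\varepsilon>0$, that vanish on $Z$, have modulus at most one, tend to $1$ pointwise on $K\setminus Z$ as $\varepsilon\to0$, and satisfy
\[ |q_\varepsilon|\le C_\varepsilon\beta^{20}\quad\text{on }K\setminus\Sigma . \]
\end{lemma}

\begin{proof}
If there are no arcs, then $\beta$ is bounded away from zero on $K\setminus\Sigma$, and we take $q_\varepsilon=1$. Otherwise, for an arc and an interval $J\subset[0,1]$, put
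\[ L(t,\xi)=\sum_{j\in I}c_j(t)\bigl(1-\ov{x_j(t)}\,\xi_j\bigr),\qquad
h_J(\xi)=\int_JL(t,\xi)^{-3/4}\,dt . \]
On $P$ we have $\re L\ge0$, and so $\re L^{-3/4}\ge\cos(3\pi/8)|L|^{-3/4}$. The function $h_J$ is holomorphic in the open polydisc.

By (\ref{tangent}), $L(t,\xi)=O(|t-s|^2)$ when $\xi_I=x(s)$. Thus if $\dist(\xi,E_J)=r$, there is $s\in J$ with $|L(t,\xi)|\le C(r+|t-s|^2)$ for all $t$. Integrating gives
\begin{equation}\label{growth}
\re h_J(\xi)\ge c_J\dist(\xi,E_J)^{-1/4}.
\end{equation}

For $0<t<1$, the function $L(t,\cdot)$ vanishes in $P$ only where $\xi_I=x(t)$. So if $J\subset(0,1)$, then $h_J$ is continuous on $P\setminus E_J$. By (\ref{growth}), $h_J/(1+h_J)$ extends to a member of $A(P)$ that peaks on $E_J$. Polynomials are dense in $A(P)$, so composition with $F$ maps $A(P)$ into $H(K)$. This proves the first assertion.

The zeros of $L(0,\cdot)$ and $L(1,\cdot)$ lie in the sets (\ref{ends}). Let $h$ be the sum of the functions $h_{[0,1]}$, over all arcs, and of the functions $(1-\bar a\xi_j)^{-3/4}$, over all the sets (\ref{ends}). Then $h$ is continuous on $P\setminus E$, and $\re h\ge c\dist(\cdot,E)^{-1/4}$. Hence $e^{-\varepsilon h}$, extended by zero on $E$, belongs to $A(P)$. Put $q_\varepsilon=e^{-\varepsilon h}\circ F$.

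Only the last estimate remains to be checked. On the compact subanalytic set $K\setminus\Sigma$, the zero set of $\beta$ is contained in $Z$. By \L ojasiewicz's inequality, $\dist(F(z),E)\le C\beta(z)^\theta$ there, for some $\theta>0$. So $|q_\varepsilon|\le\exp(-c\varepsilon\beta^{-\theta/4})$ on $K\setminus\Sigma$, which is more than we need.
\end{proof}

We are now ready to complete the proof of Theorem~\ref{support}. Let $f\in A(K)$ and $\mu\in H(K)^\perp$. Define $g=fq_\varepsilon$ on $K\setminus\Sigma$ and $g=0$ on $\Sigma$. Then $|g|\le C\beta^{20}$ on $K$. Since $\beta$ vanishes on $\ov\Sigma$, the function $g$ is continuous, and it is holomorphic on $\Omega$. By Lemma~\ref{flat}, $g\in H(K)$. By Lemma~\ref{sigma},
\[ \int_Kfq_\varepsilon\,d\mu=\int_Kg\,d\mu=0 . \]
Letting $\varepsilon\to0$ proves (i).

For (ii), note that $Z$ is the union of finitely many level sets and of the fibers $K\cap\{F_I=x(t)\}$, $0<t<1$, over the arcs. A nonempty level set is a peak set, with peak function $(1+\bar aF_j)/2$. Each fiber lies in a level set. By compactness, the neighborhood assigned to that level set contains the peak set $K\cap F^{-1}(E_J)$ for some small interval $J$ centered at $t$. Countably many of these intervals cover $(0,1)$, and (ii) follows.

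\section{Proof of Theorems \ref{codim} and \ref{example}}\label{fat}

Theorem~\ref{codim} requires two lemmas on the behavior of functions in $A(K)$ along curves in the boundary.

\begin{lemma}\label{weak}
If $K=\ov\Omega$, then every $f\in A(K)$ is holomorphic on the nonsingular part of every curve $X$ in $K$.
\end{lemma}

\begin{proof}
We work near a nonsingular point $x\in X\setminus\Omega$, in coordinates $(s,w)$ with $X=\{w=0\}$. Only the indices $j$ with $x\in\sigma_j$ matter. For these, $F_j$ is constant on $X$, and
\[ \log\bigl(F_j/F_j(x)\bigr)=w^{m_j}u_j(s,w),\qquad u_j(s,0)\not\equiv0 . \]
Discard the isolated zeros of the functions $u_j(\cdot,0)$. Near any remaining point of $X$, the function $w_j=wu_j^{1/m_j}$ can serve as the second coordinate. The set $\{|F_j|=1\}$ is then a finite union of smooth real-analytic hypersurfaces containing $X$, each given by requiring $w_j$ to lie on a real line through $0$.

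If two such hypersurfaces are distinct, their intersection has dimension at most two. It therefore coincides with $X$ near every point of $X$ outside a closed subanalytic set of dimension at most one. Discard these sets as well.

Near a point that is left, the hypersurfaces divide a neighborhood into finitely many wedges with edge $X$. Each wedge either lies in $\Omega$ or misses $K$. Since $K=\ov\Omega$, one of them lies in $\Omega$. A side of this wedge is a union of discs $\{w_j=b\}$, taken over a fixed disc in the $s$-plane, with $b$ on a ray. These discs converge to $X$ as $b\to0$, and each is a limit of discs $\{w_j=b'\}$ inside the wedge. So $f$ is holomorphic on $X$ near the point.

The discarded sets are locally finite unions of points and real-analytic arcs, apart from the isolated points removed first. All of them are removable for continuous functions.
\end{proof}

\begin{lemma}\label{oneface}
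If $x$ lies on exactly one face $\sigma_j$, then every $f\in A(K)$ is holomorphic near $x$ on the curve $X=\{F_j=F_j(x)\}$.
\end{lemma}

\begin{proof}
Put $\phi=F_j-F_j(x)$. Choose coordinates $(s,w)$ centered at $x$ with $\phi(0,w)\not\equiv0$, and let $p$ be the Weierstrass polynomial in $w$, without repeated factors, that defines $X$. Choose a small bidisc $\{|s|\le r,\ |w|\le r'\}$ on which the other functions $F_l$ have modulus less than one. We may assume that $\phi\ne0$ for $|w|=r'$, and that $p(s,\cdot)$ has simple roots for $0<|s|\le r$.

For $b=-\tau F_j(x)$ with $\tau>0$ small, the part of $\{\phi=b\}$ in the bidisc lies in $\Omega$. Let $G_b(s,w)$ be the sum of the residues, at the roots of $\phi(s,u)=b$ in $|u|<r'$, of
\[ f(s,u)\,\frac{(\phi/p)(s,u)}{\phi(s,u)-b}\cdot\frac{p(s,u)-p(s,w)}{u-w}\,du . \]
This is a polynomial in $w$ whose coefficients are holomorphic in $s$.

Let $s\ne0$, and let $w_k$ be a root of $p(s,\cdot)$ having multiplicity $m$ as a zero of $\phi(s,\cdot)$. As $\tau\to0$, exactly $m$ simple roots of $\phi(s,u)=b$ tend to $w_k$, and at each of them $(\phi/p)/\partial_u\phi$ tends to $1/(m\,\partial_up(s,w_k))$. Hence $G_b(s,\cdot)$ converges to the Lagrange polynomial that interpolates $f(s,\cdot)$ at the roots of $p(s,\cdot)$. The convergence is uniform for $|s|=r$, and so for $|s|\le r$ by the maximum principle. The limit is holomorphic, and it equals $f$ on $X$ for $s\neq0$. By continuity it does so for $s=0$ as well.
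\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
The second assertion follows from Theorem~\ref{main} and Lemmas~\ref{weak} and~\ref{oneface}.

For the first, let $x\in\sigma_j$ be a singular point of a curve in $K$. Near $x$ this curve is a union of branches of $\{F_j=F_j(x)\}$. So $x$ is a singular point of that level curve, and $dF_j(x)=0$. Each $F_j$ has only finitely many critical values on $K$, and each level curve has only finitely many singular points in $K$. Thus there are finitely many such points $x$.

At each of them, let $X_x$ be the union of the branches contained in $K$. By Lemma~\ref{weak}, every $f\in A(K)$ lifts holomorphically to the normalization of $X_x$. The condition that $f$ be holomorphic on $X_x$ at $x$ therefore amounts to finitely many linear equations. By Theorem~\ref{main}, these equations define $H(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
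On $\C^2$, with coordinates $(z,w)$, put
\[ g=w^2-z^3,\qquad h=4z^3-2w^2, \]
and let $K$ be defined by
\[ F_1=1+g,\qquad F_2=1+(h-1)g,\qquad F_3=h/3 . \]
Since $2z^3=h+2g$ and $2w^2=h+4g$, the map $(g,h)$ is a finite branched covering of $\C^2$, and $K$ is compact.

Adding the inequalities $|F_1|^2\le1$ and $|F_2|^2\le1$ gives $|g|^2\le-2\re(hg)$. Hence $|g|\le2|h|$ on $K$, and so $|z|^3+|w|^2\le C|h|$ there. The function
\[ f=wz^2/h \]
is therefore holomorphic near $K\setminus\{0\}$ and satisfies $|f|\le C|h|^{1/6}$ on that set. With $f(0)=0$ it belongs to $A(K)$, since $0\notin\Omega$.

For small $t$, the point $(t^2,t^3)$ lies in $K$ and $f(t^2,t^3)=t/2$. On the other hand, if $p$ is a polynomial, then $p(t^2,t^3)$ has derivative zero at $t=0$, and this property passes to uniform limits. Thus $f\notin H(K)$.

We check that $K$ is a Weil polyhedron. Let $K_0$ and $\Omega_0$ be the images of $K$ and $\Omega$ in $(g,h)$-space. For fixed $h\ne1$, the inequalities $|F_1|<1$ and $|F_2|<1$ define two discs with $0$ on their boundaries. They are disjoint exactly when $h$ is real and less than $1$. So $\Omega_0$ has nonempty convex fibers over the slit disc $\{|h|<3\}\setminus(-3,1]$, and no other fibers. In particular it is connected.

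Points of $K_0$ with $h\notin[-3,1]$ lie in $\ov{\Omega_0}$ by convexity of the fibers. Points with $h\in[-3,1)$ have $g=0$ and are limits of the preceding ones. If $h=1$ and $|1+g|<1$, then $(g,1-\tau\bar g)\in\Omega_0$ for small $\tau>0$. Thus $K_0=\ov{\Omega_0}$. Since $(g,h)$ is an open map, $K=\ov\Omega$.

The abelian group generated by $z\mapsto e^{2\pi i/3}z$ and $w\mapsto-w$ permutes the components of $\Omega$ transitively. The points $(g,h)=(-1,2)$ and $(-1/2,2)$ lie in $\Omega_0$, and they correspond to points with $z=0$ and $w=0$, respectively. Each generator therefore preserves one component, and hence all of them. So $\Omega$ is connected.

Finally, in the variables $(g,h)$, any two of the $F_j$ have independent differentials on the intersection of their faces, except on $\{g=0\}$, which has real dimension two. The dimension condition follows, because finite maps preserve dimension.

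For the second example, add a variable $u$ and define $K'\subset\C^3$ by the five polynomials
\[ F_1+u,\quad F_1-u,\quad F_2+u,\quad F_2-u,\quad F_3 . \]
Each has nonzero differential on its face. The parallelogram law gives $|F_j|^2+|u|^2\le1$ on $K'$ for $j=1,2$. So $K'$ is compact, projects onto $K$, and contains $K\times\{0\}$. It follows that $f\in A(K')\setminus H(K')$.

The interior of $K'$ has nonempty convex fibers over $\Omega$, so it is connected. Its closure contains $K\times\{0\}$. If $(z,w,u)\in K'$ and $u\ne0$, then shrinking $u$ makes the first four inequalities strict, and a small change of $(z,w)$ makes the last one strict. Thus $K'$ is the closure of its interior.

In the variables $(g,h,u)$, the Jacobian of any three of the first four polynomials is a nonzero multiple of $g$. The Jacobian of two of them together with $F_3$ is a nonzero multiple of $1$, $h$, $h-1$ or $h-2$, and so does not vanish where $|h|=3$. The part of $K'$ where $g=0$ has $u=0$ and is of real dimension two. Hence $k\le3$ faces meet in dimension at most $6-k$, and $K'$ is a Weil polyhedron.
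\end{proof}

\end{document}
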